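\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\CQ}{C_{\mathcal Q}}
\newcommand{\dd}{\,d}
\newcommand{\uw}{\underline w}
\newcommand{\ow}{\overline w}
\newcommand{\uS}{\underline S}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\title{Concave majorants and sharp bounds for Lane--Emden systems
at the Serrin exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ma and Zang on isolated
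singularities of $p$-Laplace and $k$-Hessian Lane--Emden inequalities at
the Serrin exponent. It covers asymptotic radiality, the trichotomy, the
three logarithmic bounds and their sharpness. With the fundamental
solution as radial variable, the least concave majorants of the spherical
maxima satisfy the original system. This reduces the problem to ordinary
differential inequalities. Both operators are treated together, using
comparison, interior H\"older continuity and weak continuity of the source
measures. No potential estimates are needed. The extremal examples come
from one scalar differential equation.
\end{abstract}

\section{Introduction}

By a theorem of Aviles~\cite{Av}, a positive solution of
$-\Delta w=w^{n/(n-2)}$ with a nonremovable singularity at the origin grows
like the fundamental solution divided by a power of $\log(1/|x|)$.
Ma and Zang~\cite[Theorem~1.1]{MZ} recently determined how much of this
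behavior survives for the system
\begin{equation}\label{system}
 0\le\Q[w_1]\le w_2^q,\qquad 0\le\Q[w_2]\le w_1^q
 \quad\text{in }B_1\setminus\{0\},
\end{equation}
where $\Q$ is a $p$-Laplace or $k$-Hessian operator and $q$ is its Serrin
exponent. There are two obstacles: spherical means do not commute with
$\Q$, and one component may be far smaller than the other. Ma and Zang
overcome them with Wolff potentials of the source measures. We prove the
same theorem by comparison with explicit functions.

\subsection{The operators and their parameters}

Let $1<p<n$, or let $k$ be an integer with $1\le k<n/2$. Following the
notation of \cite{MZ}, put
\[
(a,\kappa,d_0)=
\begin{cases}
\bigl(p-1,\frac{n-p}{p-1},1\bigr)&\text{if }\Q[w]=-\Delta_pw,\\[4pt]
\bigl(k,\frac{n-2k}{k},\frac1k\binom{n-1}{k-1}\bigr)
&\text{if }\Q[w]=\sigma_k(D^2(-w)),
\end{cases}
\]
and
\[
 q=\frac n\kappa,\qquad m=\frac qa>1,\qquad \beta=\frac1{q-a},\qquad
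 \ell=n-a\kappa=\kappa(q-a),\qquad c_*=d_0\kappa^a.
\]
Note that $a\beta=q\beta-1=1/(m-1)$. We write $\omega=|\mathbb S^{n-1}|$ and
$\phi(x)=|x|^{-\kappa}$. The three radial variables
\[
 r=|x|,\qquad s=r^{-\kappa},\qquad t=\log(1/r)
\]
are used interchangeably; thus $s=e^{\kappa t}$.

A \emph{solution} of \eqref{system} is a pair of positive functions on the
punctured ball. For $-\Delta_p$ they are the continuous representatives of
weak solutions in $W^{1,p}_{\rm loc}\cap L^\infty_{\rm loc}$. For
$\sigma_k$ the functions $-w_i$ are $C^2$ and $k$-convex. We extend $w_i$
by its lower limit at $0$ and let $\mu_i$ be the Riesz or Hessian measure
of the extension. The singularities are \emph{removable} if the extensions
are locally bounded and satisfy \eqref{system} in $B_1$, weakly or in the
sense of Hessian measures.

\subsection{Background}

For the Laplacian, scalar inequalities were studied by
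Taliaferro~\cite{Ta}, and systems by Ghergu, Taliaferro and
Verbitsky~\cite{GTV}. Ma and Zang~\cite{MZ1} treated the scalar $p$-Laplace
inequality. The exact logarithmic limit for the scalar equation is due to
Xu and Yang~\cite{XY} and Ma and Zang~\cite{MZ2} for $-\Delta_p$, and to
Ma and Zang~\cite{MZ3} for $\sigma_k$. These papers on nonlinear operators
already work with spherical minima and maxima. The maximum is only a
subsolution, and \cite{XY,MZ3} control its flux by a bounded-variation
analysis.

To our knowledge, the only earlier proof for the system is that of
\cite[Sections~2--5]{MZ}. It rests on the two-sided potential estimates of
Kilpel\"ainen and Mal\'y~\cite{KM} and Labutin~\cite{La}, through which
each component is expressed in terms of the masses $\mu_i(B_r)$.

\subsection{Concave majorants and radial reduction}

Let $\uw_i(s)$ and $\ow_i(s)$ be the minimum and maximum of $w_i$ on the
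sphere $\{\phi=s\}$. Our main observation concerns the least concave
majorant $U_i$ of $\ow_i$. Where $U_i>\ow_i$, the function $U_i$ is affine,
so $\Q[U_i(\phi)]=0$. Where $U_i=\ow_i$, it inherits the upper inequality
from $w_i$. Hence $(U_1(\phi),U_2(\phi))$ satisfies \eqref{system} near the
origin, with no error term. Moreover, $\uw_i$ is already concave. Once
$\ow_i$ is known to be close to $\uw_i$, the majorant is therefore close
to $w_i$ as well.

\subsection{Main result}

For $0\le\xi\le1$ let
\[
 I_m(\xi)=\int_1^\infty(y^{m+1}-1+\xi^{m+1})^{-m/(m+1)}\dd y.
\]
This function is decreasing, and it is continuous because $I_m(0)<\infty$.
Also $I_m(1)=a\beta$. The constants of \cite{MZ} can be written as
\[
 C_0=(c_*a\beta)^\beta,\qquad
 \CQ=\min_{0\le\xi\le1}(1+\xi^{1/a})\bigl(c_*I_m(\xi)\bigr)^\beta.
\]
Set $S=w_1+w_2$ and $N_i(x)=r^\kappa t^\beta w_i(x)$.

\begin{theorem}[Ma--Zang]\label{main}
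For either operator, every solution of \eqref{system} satisfies
\begin{equation}\label{limits}
 \frac{\max_{|x|=r}S}{\min_{|x|=r}S}\to1,\qquad
 |x|^\kappa w_i(x)\to b_i:=\frac1\kappa
 \left(\frac{\mu_i(\{0\})}{\omega d_0}\right)^{1/a}
\end{equation}
as $r=|x|\to0$. It belongs to precisely one of the following classes:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item the singularities of $w_1$ and $w_2$ are removable;
\item $b_1+b_2>0$;
\item $b_1=b_2=0$, both components tend to infinity at $0$, and
\begin{gather}
 \liminf_{x\to0}\,(N_1+N_2)\ge\CQ,\label{sum}\\
 \liminf_{x\to0}\,\max\{N_1,N_2\}\ge C_0,\label{max}\\
 \limsup_{x\to0}\,\min\{N_1,N_2\}\ge C_0.\label{min}
\end{gather}
\end{enumerate}
Each of \eqref{sum}--\eqref{min} is an equality for some smooth radial
solution in class \textup{(iii)}.
\end{theorem}

The further theorems of \cite{MZ}, on oscillating examples and on exact
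systems, are not considered here.

\subsection{Proof strategy and organization}

Section~\ref{sec:local} bounds $S$ by a multiple of $\uw_1+\uw_2$, using
one barrier and one choice of a weighted maximum point. This takes the
place of the Wolff estimates, the weak $L^q$ bounds, the radial
reconstruction and the dyadic iteration in \cite{MZ}.
Section~\ref{sec:radial} proves asymptotic radiality and passes to the
majorants; neither gradient estimates nor flux identities for $w_i$ are
required. Section~\ref{sec:bounds} obtains the bounds by comparison of
ordinary differential equations, without differentiating the blow-up time.
The divergence of both components, which has its own potential-theoretic
proof in \cite{MZ}, then follows quickly from \eqref{min}.
Section~\ref{sec:examples} replaces an inductive gluing construction by
one autonomous equation.

Several ideas are borrowed. Concavity of $\uw_i$ is Hadamard's
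three-spheres property. Lemma~\ref{minima} is a Hopf-type argument; see
Armstrong and Sirakov~\cite{AS} for a related use of the strong maximum
principle at the Serrin exponent. The weighted maximum is a standard
alternative to the doubling lemma~\cite{PQS}. Radiality is derived from a
B\^ocher theorem as in \cite{XY,MZ3}, and Proposition~\ref{majorant} is a
one-dimensional form of the Lewy--Stampacchia inequality~\cite{LS}.
From \cite{MZ} we take the quotient argument in Proposition~\ref{slopes},
the planar system \eqref{flow} and its blow-up time, the connectedness
argument for \eqref{min}, and the idea of building examples whose fluxes
follow long orbits of that system. All these steps are proved below.
Only the general facts in Section~\ref{sec:tools} are quoted.

\section{Comparison estimates and fundamental coefficients}\label{sec:local}

\subsection{Superharmonic functions and their measures}\label{sec:tools}

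We call $w$ \emph{superharmonic} if it is $p$-superharmonic or,
respectively, if $-w$ is $k$-convex and not identically $-\infty$. Its
measure is denoted by $\mu[w]$, and $\Q[w]\le f$ means $\mu[w]\le f\dd x$.
The class is preserved by translations, dilations, positive multiples,
addition of constants and locally uniform limits. If $v(y)=\lambda w(ry)$,
then
\begin{equation}\label{scaling}
 \Q[v](y)=\lambda^ar^\ell\Q[w](ry),\qquad
 \mu[v](E)=\lambda^ar^{-a\kappa}\mu[w](rE).
\end{equation}
A nonnegative superharmonic function on a punctured ball, extended by its
lower limit, is superharmonic on the ball. For $-\Delta_p$ see
\cite[Theorem~7.35]{HKM}. For $\sigma_k$ this reduces to the classical
statement, since $k$-convexity means subharmonicity for a family of
constant-coefficient operators \cite[Lemma~2.2]{TW2}. We always use this
extension. We need three further facts.

\begin{enumerate}[leftmargin=2.6em,itemsep=4pt]
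\item[(C)] \emph{Comparison.} Let $\Omega$ be a bounded domain, let $w$ be
superharmonic near $\overline\Omega$, and let $v\le w$ on $\partial\Omega$.
Then $v\le w$ in $\Omega$ if $v$ is constant, or if $v$ is $C^2$ near
$\overline\Omega$ with $\nabla v\ne0$ and $\Q[v]\le0$. Here $-v$ need not be
$k$-convex. The conclusion also holds if $v,w$ are both continuous and
superharmonic near $\overline\Omega$ and $\mu[v]\le\mu[w]$.
See \cite[Chapters~3 and~7]{HKM}, \cite[Lemma~2.1]{TW2} and
\cite[Section~3]{TW1}.

\item[(H)] \emph{H\"older continuity.} If $w$ is continuous and
superharmonic in $B_R(x)$, with $0\le w\le M$ and $\Q[w]\le M^aR^{-\ell}$,
then
\[
 \osc_{B_{\tau R}(x)}w\le C\tau^\alpha M\qquad(0<\tau\le1).
\]
The constants $C,\alpha>0$ depend only on $n$ and $\Q$.
See \cite[Theorem~8]{Se} and \cite[Theorem~4.1]{Tr}.

\item[(W)] \emph{Weak continuity.} If nonnegative superharmonic functions
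$v_j$ converge almost everywhere to a superharmonic function $v$, then
$\mu[v_j]\to\mu[v]$ weakly. See \cite[Theorem~3.1]{TW3} and
\cite[Theorem~1.1]{TW2}.
\end{enumerate}

The fundamental solution $\phi$ is superharmonic, with
$\mu[\phi]=\omega c_*\delta_0$. For $V\in C^2$ with $V'>0$, direct
calculation gives
\begin{equation}\label{radial}
 \Q[V(\phi)]=-\kappa c_*s^{q+1}\frac{d}{ds}V'(s)^a
 =-c_*s^q\frac{d}{dt}V'(s)^a .
\end{equation}
If also $V''\le0$, then $V(\phi)$ is superharmonic. In the Hessian case
this holds because $-D^2(V(\phi))$ is the sum of $-V'D^2\phi$ and a
nonnegative matrix.

\subsection{Spherical minima}

\begin{lemma}\label{growth}
If $w\ge0$ is superharmonic near $\overline{B_{2R}(x)}$ and $0<\rho\le R$,
then
\[
 \rho^\kappa\inf_{B_\rho(x)}w\le(1-2^{-\kappa})^{-1}R^\kappa\inf_{B_R(x)}w.
\]
\end{lemma}
\begin{proof}
Let $\rho'<\rho$. By (C),
\[
 w(y)\ge(\rho')^\kappa\bigl(|y-x|^{-\kappa}-(2R)^{-\kappa}\bigr)
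 \inf_{B_\rho(x)}w\qquad\text{for }\rho'<|y-x|<2R.
\]
Hence $w\ge(1-2^{-\kappa})(\rho'/R)^\kappa\inf_{B_\rho(x)}w$ on all of
$B_R(x)$. Let $\rho'\to\rho$.
\end{proof}

In particular, if $|x|=r$ and $w\ge0$ is superharmonic near
$\overline{B_{5r}}$, the choice $R=2r$ gives
\begin{equation}\label{small-ball}
 \inf_{B_{\tau r}(x)}w\le C\tau^{-\kappa}\inf_{B_r}w\qquad(0<\tau\le1).
\end{equation}
When $w$ has the size of $\phi$, the following barrier removes the factor
$\tau^{-\kappa}$.

\begin{lemma}\label{barrier}
Let $|e|=1$, $0<\tau\le1/2$ and
$\Omega=B_3(e)\setminus\overline{B_\tau(e)}$. There are
$\gamma,\delta_*>0$, independent of $e$, such that the functions
\[
 \psi=\phi+\delta h,\qquad h(y)=|y-e|^{-\gamma}-3^{-\gamma},
 \qquad 0<\delta\le\delta_*,
\]
satisfy $\nabla\psi\ne0$ and $\Q[\psi]<0$ in
$\overline\Omega\setminus\{0\}$.
\end{lemma}
\begin{proof}
Write $\Q[v]=F(\nabla v,D^2v)$, where $F(\zeta,M)$ is
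\[
 -|\zeta|^{p-2}\bigl(\tr M+(p-2)|\zeta|^{-2}\zeta\cdot M\zeta\bigr)
 \qquad\text{or}\qquad\sigma_k(-M).
\]
In both cases $F$ is smooth for $\zeta\ne0$, and
$F(\rho^{-\kappa-1}\zeta,\rho^{-\kappa-2}M)=\rho^{-n}F(\zeta,M)$.
For $|\theta|=1$ we have $\nabla\phi(\theta)=-\kappa\theta$ and
$D^2\phi(\theta)=\kappa((\kappa+2)\theta\otimes\theta-I)$. At this point
\[
 F=0,\qquad D_\zeta F=0,\qquad
 -D_MF=T_\theta:=ad_0\kappa^{a-1}\Bigl(\theta\otimes\theta
 +\frac{\kappa+1}{n-1}(I-\theta\otimes\theta)\Bigr).
\]
Indeed, for $-\Delta_p$ the derivative in $\zeta$ vanishes because $F=0$
and a Rayleigh quotient is stationary at an eigenvector. For $\sigma_k$ the
radial eigenvalue of $-D_MF$ is $\binom{n-1}{k-1}\kappa^{k-1}$, and Euler's
identity $\tr(D_MF\,D^2\phi)=kF=0$ gives the tangential one.

With $\nu=(y-e)/|y-e|$, we have
$D^2h=\gamma|y-e|^{-\gamma-2}((\gamma+2)\nu\otimes\nu-I)$.
The eigenvalues of $T_\theta$ are fixed and positive. So for large $\gamma$
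we have $\tr(T_\theta D^2h)\ge c>0$ on $\overline\Omega$, for every $\theta$.
At $y=\rho\theta\in\overline\Omega\setminus\{0\}$, Taylor's formula gives
\begin{align*}
 \rho^n\Q[\psi](y)
 &=F\bigl(\nabla\phi(\theta)+\delta\rho^{\kappa+1}\nabla h(y),\,
          D^2\phi(\theta)+\delta\rho^{\kappa+2}D^2h(y)\bigr)\\
 &\le-c\delta\rho^{\kappa+2}+C\delta^2\rho^{2\kappa+2}.
\end{align*}
Since $\rho\le4$, both assertions hold for small $\delta$.
\end{proof}

\begin{lemma}\label{minima}
Let $w\ge0$ be continuous and superharmonic in $B_1\setminus\{0\}$. Then
$\uw(s)=\min_{\{\phi=s\}}w$ equals $\inf_{B_r}w$ and is nondecreasing and
concave on $(1,\infty)$. Put $b[w]=\lim_{s\to\infty}\uw(s)/s$. For every
$\tau\in(0,1/2]$,
\begin{equation}\label{hopf}
 \limsup_{x\to0}\,|x|^\kappa\inf_{B_{\tau|x|}(x)}w\le(1-\tau)^{-\kappa}b[w].
\end{equation}
\end{lemma}
\begin{proof}
Comparison with constants on balls gives $\uw(s)=\inf_{B_r}w$, and hence
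monotonicity. Comparison with $A\phi+B$, $A\ge0$, on annuli gives
concavity. Thus $b[w]$ exists, is finite, and satisfies
$\uw(s)\ge b[w](s-1)$.

If $b[w]=0$, then \eqref{hopf} follows from \eqref{small-ball}. Otherwise
normalize $b[w]=1$. For $x=re$ with $r<1/4$, the function
$v(y)=r^\kappa(w(ry)+1)$ satisfies
\begin{equation}\label{touch}
 v\ge\phi\quad\text{in }B_{1/r},\qquad
 \min_{|y|=1}v\to1\quad\text{as }r\to0.
\end{equation}
Given $\eta>0$, fix $\delta$ in Lemma~\ref{barrier} so that
$\delta h\le\eta$ on $\overline\Omega$. Suppose that
$r^\kappa w\ge(1-\tau)^{-\kappa}+\eta$ on $B_{\tau r}(x)$.
Then $v\ge\phi+\eta$ on $\overline{B_\tau(e)}$, so $v\ge\psi$ on
$\partial\Omega$. For $0<\lambda<1$ we also have $v\ge\lambda\psi$ near $0$.
Apply (C) in $\Omega$ with a small ball about $0$ removed, and let
$\lambda\to1$. This gives $v\ge\psi$ in $\Omega\setminus\{0\}$. Therefore
$v\ge1+\delta(2^{-\gamma}-3^{-\gamma})$ on the whole unit sphere.
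By \eqref{touch}, this is impossible for small $r$.
\end{proof}

\subsection{Upper bounds and point masses}

From now on constants may depend on the functions considered, unless we
say otherwise.

\begin{lemma}\label{coefficient}
In Lemma~\ref{minima}, assume also that $w\le C\phi$ and $\Q[w]\le C\phi^q$
in a punctured neighborhood of $0$. Then $|x|^\kappa w(x)\to b[w]$ and
$\mu[w](\{0\})=\omega c_*b[w]^a$.
\end{lemma}
\begin{proof}
For small $r=|x|$, apply (H) in $B_{r/2}(x)$ with $M=Cr^{-\kappa}$. It gives
\begin{equation}\label{holder}
 r^\kappa w(x)\le r^\kappa\inf_{B_{\tau r}(x)}w+C\tau^\alpha
 \qquad(0<\tau\le1/2).
\end{equation}
Using \eqref{hopf} and then letting $\tau\to0$, we find
$\limsup r^\kappa w(x)\le b[w]$. The opposite inequality for the lower limit
follows from $w(x)\ge\uw(s)$. Thus $r^\kappa w(ry)\to b[w]\phi(y)$ for every
$y\ne0$. By \eqref{scaling} and (W),
$\mu[w](B_r)\to\omega c_*b[w]^a$.
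\end{proof}

Let $(w_1,w_2)$ now be a solution of \eqref{system}. The function
$\uS=\uw_1+\uw_2$ is positive, nondecreasing and concave.

\begin{proposition}\label{upper}
We have $S\le C\uS(\phi)$ near $0$. Moreover, $b[w_i]=b_i$ and
$|x|^\kappa w_i(x)\to b_i$.
\end{proposition}
\begin{proof}
Let $0<|z|<1/12$ and $d(y)=|z|/2-|y-z|$. Choose a maximum point $x$ of
$d^\kappa S$ in $\overline{B_{|z|/2}(z)}$. Then $0<d(x)\le|x|\le3|z|/2$, and
$S\le2^\kappa S(x)$ on $B_{d(x)/2}(x)$. For $\varepsilon\in(0,1/2]$ put
\[
 \rho=\min\{\varepsilon d(x),\,S(x)^{-1/\kappa}\}.
\]
In $B_\rho(x)$ we have
$\Q[w_i]\le2^{\kappa q}S(x)^q\le2^{\kappa q}S(x)^a\rho^{-\ell}$.
Hence (H) applies with $M=2^{\kappa m}S(x)$. For a small $\tau$ depending
only on $n$ and $\Q$, it yields
$S(x)\le2\sum_i\inf_{B_{\tau\rho}(x)}w_i$. By Lemma~\ref{growth},
\begin{equation}\label{spread}
 \rho^\kappa S(x)\le C_1R^\kappa\sum_i\inf_{B_R(x)}w_i
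 \qquad(\rho\le R\le1/4),
\end{equation}
where $C_1$ also depends only on $n$ and $\Q$.

We use \eqref{spread} twice. First take $R=\varepsilon|x|$. By
\eqref{hopf}, the right side is at most
$C_1(2\varepsilon)^\kappa(b[w_1]+b[w_2])+o(1)$ as $z\to0$.
Fix $\varepsilon$ so that this is less than $1$ for all small $z$.
Then $\rho^\kappa S(x)<1$, which forces $\rho=\varepsilon d(x)$.
Next take $R=3|z|$, so that $B_R(x)\supset B_{|z|}$. The choice of $x$ gives
\[
 (\varepsilon|z|/2)^\kappa S(z)\le\rho^\kappa S(x)
 \le C_1(3|z|)^\kappa\uS(\phi(z)).
\]
This is the first assertion. Since $\uS(s)=O(s)$, Lemma~\ref{coefficient}
applies to each component and proves the others.
\end{proof}

\section{Asymptotic radiality and the concave majorants}\label{sec:radial}

\subsection{Oscillation on spheres}

The next lemma is a special case of the B\^ocher theorems in \cite{KV} and
\cite[Theorem~1.1]{MZ3}. It follows directly from Section~\ref{sec:local}.

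\begin{lemma}\label{bocher}
Let $v$ be continuous and superharmonic in $\R^n\setminus\{0\}$, with
$\Q[v]=0$ and $0\le v\le C(1+\phi)$ there. Then $v=A\phi+B$ for some
constants $A,B\ge0$.
\end{lemma}
\begin{proof}
Subtracting a constant, assume $\inf v=0$. Lemma~\ref{coefficient} gives
$v/\phi\to A:=b[v]$ at $0$. For $|x|\ge1$ and $0<\tau\le1/2$, (H) and
\eqref{small-ball} give
$v(x)\le C\tau^{-\kappa}\inf_{B_{|x|}}v+C\tau^\alpha$.
Hence $v\to0$ at infinity. For each $\varepsilon>0$, comparison on large
annuli now shows that
$(A-\varepsilon)_+\phi-\varepsilon\le v\le(A+\varepsilon)\phi+\varepsilon$.
\end{proof}

\begin{proposition}\label{radiality}
As $s\to\infty$, we have $\ow_i(s)-\uw_i(s)=o(\uS(s))$ for $i=1,2$.
\end{proposition}
\begin{proof}
If $b_1+b_2>0$, this follows from the limits in Proposition~\ref{upper}.
Otherwise $\uS(s)=o(s)$. Take any sequence $s_j=r_j^{-\kappa}\to\infty$ and
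put $v_{i,j}(y)=w_i(r_jy)/\uS(s_j)$. Concavity and positivity give
$\uS(\lambda s)\le2\lambda\uS(s)$ for $\lambda\ge1$ and $s\ge2$.
By Proposition~\ref{upper} and \eqref{scaling},
\[
 0\le v_{i,j}\le C(1+\phi),\qquad
 \Q[v_{i,j}]\le\bigl(\uS(s_j)/s_j\bigr)^{q-a}v_{3-i,j}^q
\]
on punctured balls that exhaust $\R^n\setminus\{0\}$. By (H), a subsequence
converges locally uniformly. By (W), the limits satisfy the hypotheses of
Lemma~\ref{bocher}, so they are constant on the unit sphere. Since
$(s_j)$ was arbitrary, the assertion follows.
\end{proof}

\subsection{Reduction to a radial system}

For the rest of this section assume that
\begin{equation}\label{branch}
 b_1=b_2=0,\qquad \uS(s)\to\infty\quad\text{as }s\to\infty.
\end{equation}
Let $U_i$ be the least concave majorant of $\ow_i$ on $[2,\infty)$.
By Proposition~\ref{radiality}, for every $\varepsilon>0$ there is a
constant $K_\varepsilon$ such that the concave function
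$\uw_i+\varepsilon\uS+K_\varepsilon$ lies above $\ow_i$. It then lies above
$U_i$, so
\begin{equation}\label{squeeze}
 \uw_i\le\ow_i\le U_i\le\uw_i+o(\uS).
\end{equation}
In particular $U_i(s)=o(s)$. Being positive and concave on a half-line,
$U_i$ is nondecreasing.

\begin{proposition}\label{majorant}
The functions $U_i$ are $C^1$ for $s>2$. The functions $P_i(t)=U_i'(s)^a$
are locally Lipschitz, tend to zero, and satisfy
\begin{equation}\label{ode}
 0\le-c_*P_i'(t)\le\bigl(\ow_{3-i}(s)/s\bigr)^q
 \le\bigl(U_{3-i}(s)/s\bigr)^q\quad\text{a.e.}
\end{equation}
\end{proposition}
\begin{proof}
Take $i=1$, and write $U=U_1$ and $f(s)=\ow_2(s)^q/(\kappa c_*s^{q+1})$.
Since $U$ is concave and $o(s)$, it is enough to show that
\begin{equation}\label{drop}
 U'(s_1-)^a-U'(s_2+)^a\le\int_{s_1}^{s_2}f\qquad(2<s_1\le s_2).
\end{equation}
Suppose that this fails. By minimality, $U$ is locally affine on
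$\{U>\ow_1\}$. Hence $[s_1,s_2]$ meets the contact set $\{U=\ow_1\}$.
Moving $s_1$ and $s_2$ inward to the first and last contact points leaves
the left side of \eqref{drop} unchanged. We may therefore assume that both
are contact points.

Choose $\lambda>U'(s_2+)^a$ with $\lambda+\int_{s_1}^{s_2}f<U'(s_1-)^a$.
Near $[s_1,s_2]$, take an increasing $C^2$ function $V$ with
$V'(s)^a=\lambda+\int_s^{s_2}f$. By \eqref{radial}, $V(\phi)$ is
superharmonic and
\[
 \Q[V(\phi)]=\ow_2(\phi)^q\ge\Q[w_1].
\]
Since $V'(s_1)<U'(s_1-)$, for small $\delta>0$ we have
\[
 (\ow_1-V)(s_1-\delta)\le(U-V)(s_1-\delta)<(U-V)(s_1)=(\ow_1-V)(s_1).
\]
Likewise $V'(s_2)>U'(s_2+)$ gives $(\ow_1-V)(s_2+\delta)<(\ow_1-V)(s_2)$.
Thus $w_1-V(\phi)$ exceeds its boundary maximum somewhere inside the annulus
$\{s_1-\delta<\phi<s_2+\delta\}$. This contradicts (C).
\end{proof}

\subsection{The components in terms of the slopes}

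Put $J=P_1+P_2$. The following argument adapts \cite[Lemma~3.4]{MZ} to a
pair of functions.

\begin{proposition}\label{slopes}
For large $t$ we have $J(t)>0$, and
\begin{equation}\label{slow}
 \bigl(U_i(s)/s\bigr)^a=P_i(t)+o(J(t)).
\end{equation}
Consequently, as $x\to0$,
\begin{equation}\label{expansion}
 N_i(x)=t^\beta P_i(t)^{1/a}+o\bigl(N_1(x)+N_2(x)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $Z_i(t)=(U_i(s)/s)^a$ and $Z=Z_1+Z_2$, so that $Z\to0$.
Concavity gives $U_i(s)-sU_i'(s)\ge U_i(2)-2U_i'(s)$, which is positive for
large $s$. Hence $P_i\le Z_i$ eventually, and then
\[
 Z_i'=-a\kappa Z_i\bigl(1-(P_i/Z_i)^{1/a}\bigr)\le-c(Z_i-P_i),
 \qquad c=\kappa\min\{a,1\}.
\]
Also $-c_*J'\le Z^m$ by \eqref{ode}. The quotient $\Theta=J/Z\in[0,1]$
therefore satisfies
\[
 \Theta'\ge c\,\Theta(1-\Theta)-Z^{m-1}/c_*\quad\text{a.e.}
\]
For each $\eta\in(0,1/2)$ and all large $t$, it follows that
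$\Theta'\ge c\eta/4$ wherever $\eta\le\Theta\le1-\eta$. So either
$\Theta\to1$ or $\Theta\to0$.

Suppose $\Theta\to0$, and put $U=U_1+U_2$. Then $sU'=o(U)$, so
$U=O(s^\varepsilon)$ for every $\varepsilon>0$. Integrating
$-c_*J'\le Z^m$ from $t$ to infinity gives $J=O(s^{-q(1-\varepsilon)})$,
that is, $U'=O(s^{-m(1-\varepsilon)})$. For small $\varepsilon$ this is
integrable in $s$. Then $U$ is bounded, contrary to \eqref{branch}.

Thus $\Theta\to1$, and $0\le Z_i-P_i\le Z-J=o(J)$ proves \eqref{slow}.
Taking $a$-th roots and using \eqref{squeeze}, we get
$w_i(x)/s=P_i^{1/a}+o(J^{1/a})$. In particular $J^{1/a}$ is comparable to
$S(x)/s$, and \eqref{expansion} follows.
\end{proof}

\section{The joint logarithmic bounds}\label{sec:bounds}

\subsection{Comparison with a planar system}

Let $A_1\ge A_2\ge0$, and consider
\begin{equation}\label{flow}
 c_*X_1'=X_2^m,\qquad c_*X_2'=X_1^m,\qquad X_i(0)=A_i^a.
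\end{equation}
If $A_1=0$, the solution vanishes for all time. Otherwise put
$\xi=(A_2/A_1)^a$. The quantity $X_1^{m+1}-X_2^{m+1}$ is conserved, and
separation of variables shows that the solution exists up to the time
\begin{equation}\label{lifetime}
 c_*A_1^{-1/\beta}I_m(\xi).
\end{equation}

\begin{lemma}\label{cluster}
Assume \eqref{branch}. Let $x_j\to0$ and $N_i(x_j)\to A_i<\infty$, with
$A_1\ge A_2$. Then $A_1>0$ and $A_1\ge(c_*I_m(\xi))^\beta$, where
$\xi=(A_2/A_1)^a$.
\end{lemma}
\begin{proof}
If not, \eqref{lifetime} shows that the solution of \eqref{flow} exists on
$[0,1]$. By continuous dependence, for some $\varepsilon>0$ the same is true
of the solution of
\[
 c_*Y_i'=\bigl(Y_{3-i}+\varepsilon(Y_1+Y_2)\bigr)^m,\qquad
 Y_i(0)=A_i^a+\varepsilon.
\]
By \eqref{ode} and \eqref{slow}, there is $T>0$ such that $J(T)>0$ and
$-c_*P_i'\le(P_{3-i}+\varepsilon J)^m$ almost everywhere on $[T,\infty)$.
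Put $t_j=\log(1/|x_j|)$ and
\[
 \widetilde P_i(\tau)=t_j^{a\beta}P_i\bigl((1-\tau)t_j\bigr),
 \qquad 0\le\tau\le1-T/t_j.
\]
Since $a\beta(m-1)=1$, these functions satisfy
$c_*\widetilde P_i'\le
(\widetilde P_{3-i}+\varepsilon(\widetilde P_1+\widetilde P_2))^m$.
By \eqref{expansion}, $\widetilde P_i(0)<Y_i(0)$ for large $j$.
The two differences $Y_i-\widetilde P_i$ are nondecreasing as long as both
are positive, so they stay positive. At $\tau=1-T/t_j$ we obtain
$t_j^{a\beta}J(T)\le Y_1(1)+Y_2(1)$. This is false for large $j$.
\end{proof}

\subsection{The bounds and the trichotomy}

\begin{proof}[Proof of Theorem~\ref{main}, apart from sharpness]
Since $\uS(s)\le S(x)\le\ow_1(s)+\ow_2(s)$, Propositions~\ref{upper}
and~\ref{radiality} give \eqref{limits}. The three classes are clearly
disjoint. Assume $b_1=b_2=0$; we show that (i) or (iii) holds.

If $\uS$ is bounded, then $S$ is bounded near $0$ by
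Proposition~\ref{upper}. The measures $\mu_i$ have no atom at $0$, so
$0\le\mu_i\le w_{3-i}^q\dd x$ in all of $B_1$. Locally bounded
$p$-superharmonic functions lie in $W^{1,p}_{\rm loc}$
\cite[Chapter~7]{HKM}. Hence (i) holds for both operators.
If $\uS$ is unbounded, we are in the case \eqref{branch}, which we now assume.

\smallskip\noindent\emph{The lower limits.}
If the lower limit in \eqref{sum} or \eqref{max} is finite, it is attained
along a sequence on which $(N_1,N_2)$ converges to a finite pair
$(A_1,A_2)$. By symmetry assume $A_1\ge A_2$. Lemma~\ref{cluster} gives
\[
 A_1\ge(c_*I_m(1))^\beta=C_0,\qquad A_1+A_2=(1+\xi^{1/a})A_1\ge\CQ.
\]

\smallskip\noindent\emph{The upper limit.}
Suppose that \eqref{min} fails. By \eqref{max}, there is $\lambda\in(0,1)$
with $\min_iN_i\le\lambda C_0<\max_iN_i$ on a small punctured ball.
That set is connected, so after relabeling $N_2\le\lambda C_0<N_1$
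throughout it. Integrating \eqref{ode} gives
\[
 P_1(t)\le\frac{(\lambda C_0)^q}{c_*}\int_t^\infty\tau^{-q\beta}\dd\tau
 =\lambda^qC_0^a\,t^{-a\beta}.
\]
Since $N_2<N_1$, formula \eqref{expansion} yields
$\limsup N_1\le\lambda^mC_0$. This contradicts \eqref{max}.

\smallskip\noindent\emph{Divergence of each component.}
If $w_i$ does not tend to infinity, the nondecreasing function $\uw_i$ is
bounded. Then \eqref{holder} and \eqref{small-ball} give
$r^\kappa w_i(x)\le C(r/\tau)^\kappa+C\tau^\alpha$.
Taking $\tau=r^{1/2}$ shows that $N_i\to0$, contrary to \eqref{min}.
Thus (iii) holds.
\end{proof}

\section{Radial examples}\label{sec:examples}

\subsection{A family of solutions}

Let $\chi:(0,\infty)\to[0,1]$ be smooth, and suppose that
$g(u)=\int_0^u\chi$ is positive for $u>0$. Define $P_1,P_2$ by
\begin{equation}\label{example}
 -c_*P_1'=g(P_1^{m+1})^{m/(m+1)},\qquad P_1(0)=1,\qquad
 P_2^{m+1}=g(P_1^{m+1}).
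\end{equation}
Define $U_i$ by $U_i(1)=1$ and $U_i'(s)=P_i(t)^{1/a}$.

\begin{lemma}\label{family}
The pair $w_i=U_i(\phi)$ is a smooth solution of \eqref{system} in class
\textup{(iii)}, and it satisfies \eqref{expansion}.
\end{lemma}
\begin{proof}
Since $0<g(u)\le u$, the function $P_1$ exists for all $t\ge0$, decreases
to zero, and satisfies
\begin{equation}\label{diagonal}
 P_1(t)\ge\bigl(1+t/(c_*a\beta)\bigr)^{-a\beta}.
\end{equation}
Moreover, $0<P_2\le P_1\le1$, and \eqref{example} gives
\[
 -c_*P_1'=P_2^m,\qquad -c_*P_2'=\chi(P_1^{m+1})P_1^m.
\]
Thus $U_i$ is concave with $0<U_i'\le1$, whence $sU_i'\le U_i$.
So $w_i$ is superharmonic, and by \eqref{radial},
\[
 0\le\Q[w_i]=-c_*s^qP_i'\le(sU_{3-i}')^q\le w_{3-i}^q.
\]
Finally, $U_i=o(s)$, and $U_1\to\infty$ by \eqref{diagonal}. Hence
\eqref{branch} holds. Each $U_i$ is its own least concave majorant, so
Proposition~\ref{slopes} applies with these $P_i$.
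\end{proof}

\subsection{Attainment of the constants}

\begin{proof}[Proof of sharpness in Theorem~\ref{main}]
For $\chi\equiv1$ we have $P_1=P_2$ and equality in \eqref{diagonal}.
Then $N_1,N_2\to C_0$, which gives equality in \eqref{max} and \eqref{min}.

For \eqref{sum}, let $\xi\in[0,1]$ be a minimizer in the definition of
$\CQ$. Put $u_j=e^{-j!}$ for $j\ge3$. The intervals $[u_j^2,u_j]$ are
disjoint. Choose a smooth $\chi$ that equals $1$ outside them and satisfies
\[
 \xi^{m+1}\le\chi\le1,\qquad
 \int_{u_j^2}^{u_j}\chi\le(\xi^{m+1}+1/j)u_j.
\]
Then $g>0$ and $g(u_j)/u_j\to\xi^{m+1}$. For $j\ge4$ we also have
\[
 g(u)\ge u-u_j+\xi^{m+1}u_j\quad(u_j\le u\le u_{j-1}^2),\qquad
 g(u)\ge\tfrac12u_{j-1}^2\quad(u\ge u_{j-1}^2).
\]
Let $t_j$ be the time at which $P_1$ equals $X_j=u_j^{1/(m+1)}$.
Then $t_j\to\infty$ and $P_2(t_j)/X_j\to\xi$. Separating variables in
\eqref{example} and using the two lower bounds for $g$, we get
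\[
 t_j=c_*\int_{X_j}^1g(X^{m+1})^{-m/(m+1)}\dd X
 \le c_*X_j^{1-m}I_m(\xi)+2c_*u_{j-1}^{-2}.
\]
Here $u_{j-1}^{-2}=X_j^{-2(m+1)/j}=o(X_j^{1-m})$. Since $\beta(m-1)=1/a$,
it follows that
\[
 t_j^\beta\bigl(P_1(t_j)^{1/a}+P_2(t_j)^{1/a}\bigr)
 \le(1+\xi^{1/a})\bigl(c_*I_m(\xi)\bigr)^\beta+o(1)=\CQ+o(1).
\]
By \eqref{expansion}, $\liminf(N_1+N_2)\le\CQ$. Hence \eqref{sum} is an
equality for this solution.
\end{proof}

\end{document}
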